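# Token Jumping on Graphs of Treewidth Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent Set Reconfiguration is PSPACE-complete on planar graphs of maximum degree 3 and bounded bandwidth, but the bound on the width is very large. We show that its token jumping and token addition-and-removal versions can be solved in polynomial time on all graphs of treewidth at most 2, a class that includes the outerplanar and series-parallel graphs. This proves the token jumping case of a conjecture of Bousquet. The algorithm computes a canonical member of a component of the reconfiguration graph, and it finds a sequence of $O(n^4)$ steps whenever any sequence exists. Short sequences stop being guaranteed exactly here: at treewidth 3, $2^{\Omega(n)}$ steps can be necessary.

## 1 Introduction

Independent Set Reconfiguration (IS-R) asks whether one independent set of a graph can be turned into another by small steps. Hearn and Demaine [7] proved its token sliding version PSPACE-complete using constraint logic, and Wrochna [14] showed that IS-R stays hard on graphs of bounded bandwidth. Van der Zanden [15] combined the two approaches. He proved that the token jumping (TJ), token addition-and-removal (TAR) and token sliding (TS) versions are all PSPACE-complete on planar graphs of maximum degree 3 and bounded bandwidth. The width in his reduction is very large, and he asked whether reconfiguration problems have efficient algorithms when the width is small.

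For token jumping, polynomial algorithms are known on forests [10] and on cacti [12]. Abbas, Hamieh, Mouawad and Slim [1] recently proved NP-hardness at treewidth 4. They record the conjecture of Bousquet and others that jumping and sliding are both polynomial at treewidth 2 [6, Conjecture 68]. To our knowledge, the jumping case was open even for outerplanar graphs.

We prove the conjecture for token jumping, and more generally for TAR with an arbitrary threshold (Theorem 4). Neither the degree nor the number of tokens is restricted. We also show that $O(n^4)$ steps always suffice at treewidth 2, while exponentially many can be needed at treewidth 3 (Theorem 13). We treat token sliding only for maximum independent sets.

The difficulty is that jumping tokens do not respect separators: a token gained in one part of the graph can be spent in any other. Even in outerplanar graphs, $\Omega(\log n)$ tokens may have to be given up temporarily [2]. Our starting point is that the states of a subgraph with two boundary vertices are almost totally ordered by their usefulness to the rest of the graph. We show that such a subgraph can be replaced by a *summary*, which is either a single best state or a bipartite piece that switches between two best states. Which states are reachable depends on the rest of the graph, so the algorithm sweeps repeatedly over a decomposition tree and improves the summaries until they are stable.

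Several tools are borrowed. Lemma 2 is the uncrossing argument of Bienstock and Seymour [3]; Lokshtanov and Mouawad [11] proved the corresponding statement for vertex covers of bipartite graphs. Lemma 11 uses the typical sequences of Bodlaender and Kloks [5] and a pathwidth bound in the spirit of [2]. The sweeping schedule resembles that of the density matrix renormalization group [13]. Table 1 places our results among the known ones.

**Table 1.** TJ and TAR versions of IS-R by treewidth.

| Treewidth | Complexity | Steps needed in the worst case |
|---|---|---|
| 1 | P [10] | $O(n)$ [10] |
| 2 | **P (Theorem 4)** | **$O(n^4)$ (Theorem 4)** |
| 3 | open | **$2^{\Omega(n)}$ (Theorem 13)** |
| 4 | NP-hard [1] | $2^{\Omega(n)}$ |
| large constant | PSPACE-complete [14, 15] | $2^{\Omega(n)}$ |

## 2 Preliminaries

### 2.1 Reconfiguration Problems

**Independent Set Reconfiguration (TAR)**
**Instance:** An $n$-vertex graph $G$, an integer $k$, and independent sets $I,J$ of size at least $k$.
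**Question:** Can $I$ be turned into $J$ by adding or removing one vertex at a time, so that every set on the way is independent and has size at least $k$?

In the TJ version $|I|=|J|$, and each step exchanges one vertex for another. In the TS version these two vertices must be adjacent. A TJ instance is equivalent to the TAR instance with $k=|I|-1$, and a TAR sequence can be converted in polynomial time into a TJ sequence that is no longer [10].

Taking complements turns the TAR version into Vertex Cover Reconfiguration (VC-R), in which all sets are vertex covers of size at most $K=n-k$. We work with this form.

### 2.2 Graphs of Treewidth Two

Let $G$ have treewidth at most 2 and $n\ge3$ vertices. Then $G$ has pathwidth $O(\log n)$. In polynomial time we can add *dummy* edges to obtain a 2-tree $G^+$, that is, a graph built from a triangle by repeatedly attaching a new vertex to both ends of an edge (see [4]). The edges of $G$ are called *real*.

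We fix a tree $\mathcal T$ whose leaves are the edges of $G^+$ and whose other vertices, called *nodes*, have degree 3. For the triangle, $\mathcal T$ is a star. When $w$ is attached to $uv$, we subdivide the tree edge at the leaf $uv$, and join the new node to a second new node with leaves $uw$ and $wv$.

Deleting an edge of $\mathcal T$ divides the edges of $G^+$ into two *sides*. By induction on the construction, they share exactly two vertices, their *terminals*. Deleting a node leaves three sides $F_1,F_2,F_3$, which are arranged in one of two ways:

- **Parallel:** all three have the same terminals.
- **Series:** their terminals are $\{u,m\}$, $\{m,v\}$ and $\{u,v\}$ for distinct $u,m,v$.

The union of any two of them is again a side, and those two are its *children*. Every side with more than one edge has a unique pair of children.

### 2.3 Edge States

As in constraint logic, we store a configuration on the edges.

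**Definition (State).** A *state* of a set of edges assigns to each of its real edges a nonempty set of endpoints of that edge. The state *covers* the union of these sets. A *move* adds or deletes one endpoint for one edge. A *walk* is a sequence of states in which consecutive states are equal or differ by a move. The restriction of a state or walk to a side $F$ is its *$F$-part*.

A *configuration* is a state of all edges, and its *cost* is the number of vertices it covers. It is *legal* if its cost is at most $K$. Its *component* is the set of configurations reachable from it by legal walks.

**Lemma 1.** *For a vertex cover $S$, let $x_S$ assign $e\cap S$ to each real edge $e$. Vertex covers $S,T$ of size at most $K$ can be reconfigured into each other if and only if $x_S$ and $x_T$ lie in the same component. A legal walk of length $\ell$ gives a sequence of length at most $\ell+2n$.*

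*Proof.* Adding a vertex is imitated by adding it to its edges one at a time, and removing it is the reverse. Conversely, a move changes the covered set by at most one vertex, and $x_S$ covers all of $S$ except its isolated vertices. ∎

### 2.4 Monotone Walks and Typical Sequences

Let $H$ be a bipartite graph with classes $A_0,A_1$. Its two *extreme* states assign to every edge its end in $A_0$, respectively its end in $A_1$. A walk between them is *monotone* if it moves every edge exactly twice.

**Lemma 2** (cf. [3, 11])**.** *Give the vertices of $H$ nonnegative weights. If some walk between the extreme states never covers weight more than $M$, then some monotone walk has the same property.*

*Proof.* Encode a state by a set $X\subseteq E(H)\times\{1,2\}$. Put $(e,1)\in X$ if $e$ covers its end in $A_1$, and $(e,2)\in X$ if $e$ does not cover its end in $A_0$. These sets are closed under union and intersection. A vertex of $A_1$ is covered when $X$ meets a fixed set, and a vertex of $A_0$ is covered when $X$ fails to contain a fixed set. Hence the covered weight $f(X)$ is submodular.

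Let $T$ be the length of the given walk. Consider all sequences $X_0,\dots,X_T$ of states from the empty set to the full set with $f(X_t)\le M$ and $|X_t\setminus X_{t-1}|\le1$. Choose one minimizing $\sum f(X_t)$, and then $\sum|X_t|$.

Suppose $X_{t-1}\not\subseteq X_t$. Replacing $X_t$ by $X_{t-1}\cup X_t$ preserves the condition on differences, so $f(X_{t-1}\cup X_t)\ge f(X_t)$. By submodularity, $f(X_{t-1}\cap X_t)\le f(X_{t-1})$. Replacing $X_{t-1}$ by this intersection contradicts our choice. So the sets increase, and they form a monotone walk. ∎

An integer sequence is *typical* if neither of the following operations shortens it:

- deleting one of two equal consecutive entries;
- deleting the inner entries of a contiguous block whose values all lie between its first and last value.

**Theorem 3** (Bodlaender and Kloks [5])**.** *There are $O(4^h)$ typical sequences with entries in $\{0,\dots,h\}$.*

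## 3 Treewidth Two

This section proves the main result.

**Theorem 4.** *The TAR and TJ versions of IS-R and VC-R can be solved in polynomial time on graphs of treewidth at most 2. If a reconfiguration sequence exists, one of length $O(n^4)$ can be found in polynomial time.*

Sections 3.1 and 3.2 introduce summaries. Sections 3.3 and 3.4 analyze a single node of $\mathcal T$ whose three sides are already summarized. Section 3.5 gives the algorithm.

### 3.1 Keys

**Definition (Key).** The *key* of a state of a side is the pair $(c,D)$, where $c$ is the number of non-terminals it covers and $D$ is the set of terminals it covers. Its *rank* is $\rho=2c+|D|$. One key *dominates* another if the two are equal or the first has smaller rank. We use the same words for states.

Two keys are thus comparable unless they have equal rank and complementary sets $D$. The next lemma is where having only two terminals matters.

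**Lemma 5.** *Replacing the $F$-part of a configuration by a state that dominates it does not increase the cost. For every side $F'\supseteq F$, the new $F'$-part dominates the old one.*

*Proof.* We claim that $(c,D)$ dominates $(c',D')$ if and only if
$$c+|D\cup Z|\le c'+|D'\cup Z|\quad\text{for every set $Z$ of terminals.}$$
The strongest of these inequalities has $Z=D'$. It reads $c'-c\ge|D\setminus D'|$, or equivalently $\rho'-\rho\ge|D\triangle D'|$. The two sides of the last inequality have the same parity, and the right side is at most 2. So it holds exactly when $\rho'>\rho$ or the keys are equal.

Let $Y$ be a vertex set containing no non-terminal vertex of $F$. By the claim, the replacement does not increase the size of the union of $Y$ with the set covered by $F$. For the first statement, let $Y$ be the set covered by the other edges. For the second, let $Y$ be the set covered by $F'\setminus F$ together with any set of terminals of $F'$, and apply the claim to $F'$. ∎

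Suppose the children of a side have states with ranks $\rho_1,\rho_2$ that cover terminal sets $D_1,D_2$. Direct counting gives the rank of the combined state:
$$\rho=\rho_1+\rho_2+|\{m\}\cap(D_1\triangle D_2)|\quad\text{(series, with common terminal $m$)},\tag{1}$$
$$\rho=\rho_1+\rho_2-|D_1\cap D_2|\quad\text{(parallel)}.\tag{2}$$
For states $x,y$ of two complementary sides,
$$2\,\mathrm{cost}(x,y)=\rho(x)+\rho(y)+|D(x)\triangle D(y)|.\tag{3}$$

A sequence of keys *simulates* another if, after repeating entries so that both have the same length, the first dominates the second in every position. This relation is transitive and is preserved by concatenation. We apply it to walks through their sequences of keys.

**Lemma 6.** *Suppose the $F$-part of a walk $W$ is simulated by a walk $X$. Then there is a walk $W'$ that follows $X$ on $F$ and follows $W$ elsewhere, both up to pauses. If $W$ is legal then so is $W'$. For every side $F'\supseteq F$, the $F'$-part of $W'$ simulates that of $W$.*

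*Proof.* Align the walks and apply Lemma 5 in each position. If $X$ and an edge outside $F$ move in the same step, let $X$ move first. The $F$-part of $W$ is constant in that step, so Lemma 5 also applies to the intermediate state. ∎

### 3.2 Summaries

**Definition (Summary).** A *summary* of a side $F$ is a set of states of $F$ with distinguished members called *poles*. It is of one of two kinds. A *rigid* summary has a single state, which is its pole. A *switch* has two poles and is defined recursively.

The three states of a real edge $uv$ form a switch with poles $\{u\}$ and $\{v\}$. If $\Sigma_1,\Sigma_2$ are summaries of the children of $F$, then $\Sigma_1\times\Sigma_2$ is a switch in the following cases:

- (a) The children are in series, and both summaries are switches.
- (b) The children are in parallel, and both summaries are switches whose poles have odd rank.
- (c) The children are in parallel, one summary is a switch, and the other is rigid and covers no terminal.

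In (a) and (b), the poles are the two pairs of poles that agree on which shared vertices are covered. In (c), they are the only two pairs of poles.

The *excess* of a state in a summary is its rank minus the rank of a pole.

**Lemma 7.** *Every switch has the following properties.*

1. *Its poles have equal rank and cover complementary sets of terminals. All its other states have positive excess.*
2. *The edges whose state varies form a bipartite graph $H$ containing both terminals. The poles restrict to the extreme states of $H$, and no other edge of the side covers a vertex of $H$.*
3. *If the switch is a product, the excess of a state is at least the excess of each of its two parts.*

*Proof.* We use induction. A single edge and case (c) are immediate. Let $\varepsilon_1,\varepsilon_2$ be the excesses of the two parts.

In case (a), each factor has exactly one pole covering $m$. By (1), the excess is $\varepsilon_1+\varepsilon_2$ if the parts agree on $m$, and one more otherwise.

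In case (b), the excess is $\varepsilon_1+\varepsilon_2+1-|D_1\cap D_2|$ by (2). If the intersection has size 2, then neither part is a pole, so $\varepsilon_1,\varepsilon_2\ge1$.

Properties 1 and 3 follow in both cases. Since the paired poles agree on the shared vertices, the two bipartitions fit together, which gives property 2. ∎

A switch is *odd* or *even* according to the rank of its poles. For an even switch $\Sigma_i$, we write $N_i$ for the pole covering neither terminal and $B_i$ for the pole covering both. A *toggle* is a walk in a switch from one pole to the other. In a monotone toggle, each terminal changes between covered and uncovered exactly once.

**Lemma 8.** *Let $\Sigma_1,\Sigma_2$ be summaries of children in parallel. If $\Sigma_1$ is an even switch and $y$ is a pole of $\Sigma_2$ that covers a terminal, then $B_1y$ dominates every state of $\Sigma_1\times\Sigma_2$.*

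*Proof.* By Lemma 5, every state is dominated by a pair of poles. By (2), pairs containing $N_1$ have larger rank than $B_1y$. Suppose $\Sigma_2$ has a second pole $y'$. Then $B_1y'$ has the same key as $B_1y$ if $\Sigma_2$ is odd, and larger rank if it is even. ∎

**Lemma 9.** *Let $\Sigma_1,\Sigma_2$ be summaries of the children of a side. Let $R$ be a set of pairs of poles that uses every pole and is connected under changing one entry at a time. Then one of the following holds:*

- *(A) Some member of $R$ dominates all members of $R$.*
- *(B) $\Sigma_1\times\Sigma_2$ is a switch and both of its poles lie in $R$.*
- *(C) The children are in parallel, both summaries are even switches, and $R=\{N_1N_2,\ B_1N_2,\ N_1B_2\}$.*

*Proof.* If both summaries are rigid, (A) holds.

Suppose exactly one is a switch, so that $|R|=2$. In series, the two ranks differ by (1), which gives (A). In parallel, we have (B) if the rigid state covers no terminal. Otherwise both members cover a common terminal, so they are comparable and (A) holds.

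Suppose both are switches, so that $|R|\ge3$. If their product is a switch, $R$ contains one or both of its poles, which gives (A) or (B). Otherwise the children are in parallel and, say, $\Sigma_1$ is even. If $R$ contains a pair $B_1y$ in which $y$ covers a terminal, Lemma 8 gives (A). If not, then $\Sigma_2$ is even and $B_1B_2\notin R$, which is (C). ∎

### 3.3 Reachability at a Single Node

Fix a node with sides $F_1,F_2,F_3$ and summaries $\Sigma_1,\Sigma_2,\Sigma_3$, and let $F=F_1\cup F_2$. A *local walk* is a legal walk inside $\Sigma_1\times\Sigma_2\times\Sigma_3$. A configuration is *pure* if all three coordinates are poles. There are at most eight pure configurations.

A pole dominates every state of its summary except the other pole. So during any part of a local walk in which a coordinate avoids the other pole, we may *freeze* that coordinate at the first pole without losing legality.

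Along a local walk that starts at a pure configuration, consider the pole that each coordinate visited last. This triple of *last poles* has three properties:

- It dominates the current configuration in each coordinate.
- It changes in at most one coordinate per step.
- It is itself reachable from the start by a local walk, obtained by freezing each coordinate after its last visit to a pole.

A *passage* of a coordinate is a part of a local walk in which that coordinate goes from one pole to the other and is at no pole in between. The first and last steps of a passage move that coordinate.

A *link* is a local walk between pure configurations in which each coordinate either is constant or makes one monotone toggle.

**Lemma 10.** *If two pure configurations are joined by a local walk, then they are joined by a chain of links.*

*Proof.* We use induction on the number of switches among $\Sigma_1,\Sigma_2,\Sigma_3$. With none there is nothing to prove. Follow the last poles along the walk. They change only at the end of a passage, say a passage of the third coordinate from $a$ to $b$. The change is then from $(r,a)$ to $(r,b)$ for some pair of poles $r$, and it suffices to join these two by links.

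Consider this passage alone. Freeze each of the first two coordinates before its first and after its last visit to a pole. If it visits none, hold it at its pole in $r$. This gives a local walk $W$ from a pure configuration to $(r,b)$. Let $R$ be the set of pairs of last poles of the first two coordinates along $W$. If $R$ uses only one pole of a coordinate, freeze that coordinate throughout and regard its summary as rigid.

Every state of $F$ on $W$ occurs at a time when the third coordinate is not at a pole. So the moves of $F$ stay legal if the third coordinate is held at $a$, or held at $b$. By induction, the members of $R\times\{a\}$ are joined by chains of links, and so are those of $R\times\{b\}$. Since $r\in R$, it remains to join one of these sets to the other. Apply Lemma 9.

In case (A), one member of $R$ dominates every state of $F$ on $W$. Holding $F$ there, the third coordinate can toggle. Lemma 2 makes the toggle monotone, if we give weight 0 to vertices covered by the stationary edges and weight 1 to the rest. This is the required link.

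In cases (B) and (C), $R$ has two members $r^0,r^1$ of equal rank $\varrho$ that cover complementary sets of terminals, and no state of $F$ on $W$ has smaller rank. There are three possibilities.

*The parity of $\varrho$ differs from that of $\Sigma_3$.* By (3), the third coordinate has rank at most $2K-\varrho$ along $W$. Lemma 2, with weight 1 on terminals and 2 elsewhere, gives a monotone toggle with the same bound. In this toggle, let $D'$ be the set of terminals covered after exactly one terminal has changed. The covered set of terminals always differs from $D'$ in at most one element. By parity, $D'$ is $D(r^0)$ or $D(r^1)$. Hold $F$ at that member of $R$. By (3), twice the cost is at most $2K+1$ throughout the toggle, so we have a link.

*The parities agree and (B) holds.* Choose the names so that $D(r^0)=D(a)$ and $D(r^1)=D(b)$. The varying edges of the switches $\Sigma_1\times\Sigma_2$ and $\Sigma_3$ then form one bipartite graph, with extreme states $(r^0,a)$ and $(r^1,b)$. These are joined by a local walk, obtained from $W$ and its two versions with the third coordinate held fixed. Lemma 2 turns this walk into a link.

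*The parities agree and (C) holds.* Now $\{a,b\}=\{N_3,B_3\}$. The second coordinate toggles somewhere on $W$. By Lemma 8, applied to $F_1\cup F_3$, it can do so with the other two held at $B_1$ and $B_3$. Lemma 2 then links $B_1N_2B_3$ to $B_1B_2B_3$. It follows that $N_1N_2N_3$ and $B_1B_2B_3$ are joined by a local walk. They are the extreme states of the bipartite graph formed by all varying edges, so Lemma 2 links them too. These two links join $R\times\{N_3\}$ to $R\times\{B_3\}$. ∎

**Lemma 11.** *In polynomial time, we can decide whether two pure configurations are joined by a link, and find one if so.*

*Proof.* Let $p=O(\log n)$ be such that $G$ has a path decomposition with bags of size at most $p$. Call a walk in a switch *low* if all its states have excess at most $2p$.

**Claim.** *Every monotone toggle is simulated by a low monotone toggle in the same direction.*

*Proof.* Let $H$ be as in Lemma 7, with classes $A_0,A_1$. Give the terminals weight 1 and the other vertices weight 2. The rank of a state is then a constant plus the weight it covers in $H$.

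Take a path decomposition of $H$ with bags of size at most $p$, in which the first and last bags are empty and consecutive bags differ by one vertex. For a bag $X$, let $P$ be the set of vertices occurring only before $X$, and $S$ the set of those occurring only after it. The sets
$$C=(P\cap A_1)\cup X\cup(S\cap A_0),\qquad C'=(P\cap A_0)\cup X\cup(S\cap A_1)$$
are vertex covers of $H$. Their weights add up to the total weight of $A_0$, $A_1$ and $X$. The state given by $C'$ has nonnegative excess, so the state given by $C$ has excess at most $2p$. The sets $C$ lead from $A_0$ to $A_1$ one vertex at a time. Converting them to a walk as in Lemma 1 and applying Lemma 2, we get a low monotone toggle $\tau$.

A monotone toggle that is not low is simulated by $\tau$ or its reverse. Wait at the first pole until a state of excess above $2p$ occurs, perform the whole toggle at that moment, and then wait at the second pole. ∎

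The keys along an initial part of a monotone toggle form at most three blocks with constant $D$. Apply the operations of Section 2.4 to the values $c$ in each block, and call the result a *reduced sequence*.

Each operation gives a sequence that simulates, and is simulated by, the original. For the first direction, align the deleted entries with the smaller end of the deleted stretch; for the second, align them with the larger end. So walks with the same reduced sequence simulate each other. By Theorem 3, initial parts of low monotone toggles of a switch have only $2^{O(p)}=n^{O(1)}$ reduced sequences.

Following the recursive definition of a switch, we compute a list of low monotone toggles such that every low monotone toggle is simulated by a listed one in the same direction. This is trivial for a single edge and for a product with a rigid summary.

For a product of two switches, take each pair of listed toggles with matching directions. Their interleavings are the monotone paths in a grid of size $O(n)\times O(n)$. Process this grid by dynamic programming, discarding states of excess above $2p$ and keeping one path for each grid point and each reduced sequence. Finally, keep one complete toggle for each direction and each reduced sequence found.

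To see that the list suffices, take a low monotone toggle of the product. Its two parts are low by Lemma 7, so they are simulated by listed toggles. By Lemma 6, some interleaving of those simulates the given toggle. That interleaving is therefore low, and the dynamic program keeps an equivalent one.

By the claim and Lemma 6, if a link exists then there is one that uses only listed toggles. We try all choices of at most three listed toggles, and search the grid of their interleavings for a legal path. ∎

### 3.4 Combining Summaries

Keep the notation of Section 3.3 and fix a legal pure configuration. Let $\mathcal K$ be the set of configurations reachable from it by local walks, and let $Q$ be the set of pure members of $\mathcal K$. By Lemmas 10 and 11, we can compute $Q$ in polynomial time. Let $R$ be the set of $F$-parts of members of $Q$.

**Lemma 12.** *From $\Sigma_1$, $\Sigma_2$ and $R$ alone, we can compute a summary $\Sigma\subseteq\Sigma_1\times\Sigma_2$ of $F$ with the following properties.*

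1. *Its poles belong to $R$.*
2. *If a local walk starts at a member of $Q$ whose $F$-part is a pole of $\Sigma$, then its $F$-part is simulated by a walk in $\Sigma$ from that pole.*

*Proof.* Following last poles shows that $R$ is connected, and that the $F$-part of every member of $\mathcal K$ is dominated by a member of $R$. A pole that $R$ does not use is never visited in $\mathcal K$. In that case we freeze the coordinate and regard its summary as rigid. Now apply Lemma 9.

In case (A), let $\Sigma$ consist of a dominating member of $R$, breaking ties by a fixed order on pairs of keys. In case (B), let $\Sigma=\Sigma_1\times\Sigma_2$. Both properties are clear in these cases.

In case (C), let $\Sigma=\Sigma_1\times\{N_2\}$. This is a switch with poles in $R$. We must show that the first coordinate can stand in for the second.

**Claim.** *$\Sigma_3$ has a pole $N_3$ covering no terminal, and $Q$ contains $B_1N_2N_3$ and $N_1B_2N_3$. During a passage of the first or second coordinate in $\mathcal K$, the other two coordinates are dominated by their $N$-poles.*

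*Proof.* Suppose $B_1N_2y\in Q$ and $y$ covers a terminal. The second coordinate toggles somewhere in $\mathcal K$. By Lemma 8 it can do so with the others held at $B_1$ and $y$, contradicting $B_1B_2\notin R$. The same argument applies to $N_1B_2y$. This proves the first sentence. It also shows that no member of $Q$ has two coordinates at $B$-poles. By considering last poles, no member of $\mathcal K$ does either.

Suppose another coordinate is at a $B$-pole during a passage of coordinate $i$. Follow the passage from its $B_i$ end to that moment, holding coordinate $i$ at $B_i$. This reaches a member of $\mathcal K$ with two $B$-poles, a contradiction. So the other coordinates avoid their $B$-poles, and are dominated by their $N$-poles. ∎

Let $N_i$ have key $(c_i,\emptyset)$. For $i=1,2$, the pole $B_i$ covers $c_i-1$ non-terminals, and every other state of $\Sigma_i$ covers at least $c_i$. Put $\kappa^*=(K-c_3,\emptyset)$.

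By the claim, some toggle of $\Sigma_1$ is legal with the others held at $N_2$ and $N_3$. It gives a toggle $\tau$ of $\Sigma$ whose keys satisfy $c+|D|\le K-c_3$. So every key of $\tau$ dominates $\kappa^*$.

Next, let $\{i,j\}=\{1,2\}$, and consider a passage of coordinate $i$ in $\mathcal K$. At some moment its state $x$ satisfies $c(x)+c_j\ge K-c_3$. Otherwise the same toggle could be made with the others held at $B_j$ and $N_3$, at cost
$$c(x)+(c_j-1)+c_3+2\le K,$$
which would give $B_1B_2\in R$. At such a moment, $\kappa^*$ dominates the key of $xN_j$. By the claim it therefore dominates the actual key of $F$. Call this moment a *peak*.

Now take a local walk as in property 2. All members of $R$ have the same rank, and $N_1B_2$ has the same key as $B_1N_2$. So each key of $F$ on the walk either is the key of a pole of $\Sigma$ or has larger rank.

The key of $N_1N_2$ occurs only at $N_1N_2$. The key of $B_1N_2$ occurs only when one of the first two coordinates is at its $B$-pole. Between occurrences of these two keys there is thus a passage, and hence a peak. The simulating walk waits at a pole. Between consecutive occurrences of different pole keys, it performs $\tau$ or its reverse at a peak. ∎

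### 3.5 The Algorithm

*Proof of Theorem 4.* We give a polynomial algorithm that takes a legal configuration and returns a legal walk of length $O(n^4)$ from it. The walk ends at a configuration that depends only on the component $\mathcal C$ of the input. By Lemma 1 and Section 2.1, it then suffices to run the algorithm on the start and the goal, with the same tree $\mathcal T$, and compare the results.

A side *faces* a node $\nu$ if the part of $\mathcal T$ that defines it does not contain $\nu$. The algorithm maintains a current node $\nu$, a current configuration $z\in\mathcal C$, and a *stored* summary $\Sigma_F$ for each side $F$ facing $\nu$. The summary of a single edge always consists of all its states, so it is a switch for a real edge and rigid for a dummy edge. We keep two invariants:

- The $F$-part of $z$ is a pole of $\Sigma_F$.
- If $F$ has children, then $\Sigma_F$ lies in the product of their stored summaries, and its poles are pairs of their poles.

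Initially $\nu$ is a fixed root. We obtain $z$ from the input by deleting one endpoint from each edge that covers both. For each side with more than one edge that faces the root, we store the rigid summary given by $z$.

A *visit* to $\nu$ computes the set $Q$ for $z$ and the summaries of the three sides at $\nu$. The *record* of the visit is the set of key triples of members of $Q$. We fix an order on key triples.

To go on to a neighboring node, let $F_3$ be the side in its direction and let $F=F_1\cup F_2$. Then do the following:

1. Compute a summary $\Sigma$ of $F$ by Lemma 12.
2. Move $z$ along at most seven links to the first member of $Q$ whose $F$-part is a pole of $\Sigma$.
3. Store $\Sigma_F=\Sigma$ and discard $\Sigma_{F_3}$.

This preserves the invariants. A *sweep* follows a fixed depth-first tour of the nodes. It ends with a visit to the root, after which $z$ moves to the first member of $Q$. The algorithm stops and outputs $z$ when two consecutive sweeps have the same sequence of records.

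Call a configuration $w$ *captured* if there is a legal walk from $z$ to $w$ whose $F$-part, for every stored side $F$, is simulated by a walk in $\Sigma_F$ starting at the $F$-part of $z$.

**Claim.** *(i) At each visit, the members of $Q$ are captured, and every captured configuration is dominated in all three coordinates by a member of $Q$. (ii) A captured configuration stays captured. (iii) If $w$ is captured at the start of a sweep, every legal configuration one move from $w$ is captured at its end.*

*Proof.* (i) By the second invariant, a local walk stays inside every stored summary. So the members of $Q$ are captured. Conversely, take a walk showing that $w$ is captured, and apply Lemma 6 to its three parts in turn. The result is a local walk from $z$ whose final configuration dominates $w$ in each coordinate. Its last poles form the required member of $Q$.

(ii) When $z$ moves along a local walk, prepend the reverse of that walk. When a new $\Sigma_F$ is stored, take the local walk constructed in (i), starting from the new $z$. Its $F$-part simulates that of the walk to $w$, and by Lemma 12 it is in turn simulated by a walk in $\Sigma_F$.

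(iii) Let the move change the edge $e$. When the sweep visits the node next to the leaf $e$, the only stored side containing $e$ is $\{e\}$. Its summary contains all its states. At that moment we can append the move to the walk to $w$. Now use (ii). ∎

**Claim.** *The algorithm stops after $O(n^2)$ sweeps.*

*Proof.* Let $F$ have more than one edge. Each pole stored for $F$ is the $F$-part of a captured configuration. It is therefore dominated by a pole of every summary stored for $F$ later. So the rank of the poles never increases, and while it stays the same, the set of their keys can only grow. Ranks lie between $0$ and $2n$, so this set changes $O(n)$ times.

Suppose the three sets of pole keys are the same at two successive visits to a node. By (i) and (ii), each old member of $Q$ is dominated in each coordinate by a new member, which must have the same keys. So the record can only grow, and it has at most eight elements. Hence the record of each node changes $O(n)$ times. There are $O(n)$ nodes, and the algorithm stops once two sweeps pass without a change. ∎

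**Claim.** *The output depends only on $\mathcal C$.*

*Proof.* Consider a side with children that faces the root. A sweep stores its summary after it has finished with both children. By Lemma 12, this summary is determined by those of the children and by the record, since keys identify poles. By induction, the records of a sweep determine all summaries stored at its end, and also the final $z$.

So the last two sweeps end with identical data. If the algorithm were continued, it would repeat the last sweep forever. By (iii), every member of $\mathcal C$ would eventually be captured. Thus, at every visit of the last sweep, each member of $\mathcal C$ is dominated in all three coordinates by a member of $Q$.

On the other hand $Q\subseteq\mathcal C$, and the key triples of distinct members of $Q$ are incomparable. So the record consists exactly of those key triples of members of $\mathcal C$ that no other such triple dominates. The records of the last sweep, and hence the output, depend only on $\mathcal C$. ∎

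There are $O(n^3)$ visits in total. Each takes polynomial time and changes $z$ by $O(n)$ moves. This completes the proof of Theorem 4. ∎

## 4 Treewidth Three

The polynomial length bound of Theorem 4 fails at the next width. The construction uses the doubling recursion of the Chinese rings puzzle and the triangle OR gadget of [7].

**Theorem 13.** *For every $m\ge1$ there is a graph with $11m+8$ vertices, maximum degree 3 and treewidth at most 3 with the following property. It has two maximum independent sets that can be reconfigured into each other by token jumping, but not in fewer than $2^m$ steps.*

*Proof.* For $i=0,\dots,m$, level $i$ contains a path $p^i_1\cdots p^i_8$. For $i\ge1$ it also contains a triangle $t^i_1t^i_2t^i_3$. Join $t^i_1,t^i_2,t^i_3$ to $p^i_3,p^i_6,p^{i-1}_1$ respectively, and join $p^{i-1}_8$ to $p^i_2$ and $p^i_7$. The maximum degree is 3.

To bound the treewidth, eliminate levels $m,\dots,1$ in turn, each in the order
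$$p_1,\ p_8,\ p_4,\ p_5,\ p_2,\ p_7,\ p_3,\ p_6,\ t_1,\ t_2,\ t_3.$$
Here eliminating a vertex deletes it and makes its neighbors a clique. Each vertex has at most three neighbors when it is eliminated, and level $i$ leaves behind only the edge $p^{i-1}_1p^{i-1}_8$. What finally remains is a cycle, so the treewidth is at most 3.

The triangles and the edges $p^i_{2h-1}p^i_{2h}$ partition the vertices into cliques. An independent set with one token on each clique is maximum, and every jump from it stays within a clique.

On each path, the tokens on even vertices form a suffix of the four tokens. Call their number $j_i\in\{0,\dots,4\}$ the *position* of level $i$. A step changes a position by at most one. The edges between levels impose exactly two conditions on positions:

- If $j_i\in\{0,4\}$, then $j_{i-1}=0$.
- If $j_i=2$, then $j_{i-1}=4$.

Start with all positions 0 and all triangle tokens on $t_2$. Ignoring higher levels, we can take level $i$ from position 0 to position 4 and restore all lower levels. This is clear for $i=0$. For $i\ge1$, proceed as follows:

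1. Move level $i$ to position 1, and recursively take level $i-1$ to position 4.
2. Move the triangle token to $t^i_3$, advance to position 3, and move the triangle token to $t^i_1$.
3. Undo the recursive moves, and advance to position 4.

Level $i$ does not restrict the lower levels during the recursive moves. Let the goal be the set obtained in this way for $i=m$.

In any sequence, whenever level $i$ travels between positions 0 and 4, it passes position 2. So level $i-1$ must travel from 0 to 4 and back in the meantime. Level 0 therefore makes at least $2^m$ such trips. ∎

## 5 Applications

The algorithm also solves two optimization versions of IS-R, studied in [9] and [8], and a case of token sliding.

**Theorem 14.** *On graphs of treewidth at most 2, the following can be done in polynomial time:*

- *(a) finding a largest independent set reachable from $I$ under TAR with threshold $k$;*
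- *(b) finding the largest threshold under which $I$ can be reconfigured into $J$;*
- *(c) deciding the TS version of IS-R when $I$ and $J$ are maximum independent sets.*

*Proof.* For (a), at the last visit of the algorithm every member of $\mathcal C$ is dominated in all three coordinates by a member of $Q$. By Lemma 5, $Q$ contains a configuration of minimum cost in $\mathcal C$. We take the vertices it does not cover.

For (b), try all thresholds.

For (c), suppose a token of a maximum independent set jumps to a non-adjacent vertex. That vertex could then have been added to the set, which is impossible. So every jump is a slide, and Theorem 4 applies. ∎

## 6 Conclusions

We have shown that token jumping and token addition-and-removal are polynomial on graphs of treewidth at most 2. This answers the question of [15] for these problems at width 2, and it proves the token jumping case of Bousquet's conjecture. Treewidth 2 is also the exact limit for sequences of polynomial length.

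Together with [1], this leaves treewidth 3 as the only width at which token jumping is known neither to be polynomial nor to be NP-hard. We have not been able to settle it. Our method does not extend directly, since with three terminals a smaller rank no longer implies a better state. By Theorem 13, a polynomial algorithm for that case could not write out its sequences.

The exponent of our running time is large, because Lemma 11 keeps all reduced sequences over a logarithmic range. We have made no attempt to optimize it, and a practical algorithm would be of interest already for outerplanar graphs.
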